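# Determinacy with Occasionally Binding Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** I give necessary and sufficient conditions for a linear rational expectations model with occasionally binding constraints to have, for every shock process, a unique stable solution that depends continuously on the shocks. The model may have any number of endogenous states and constraints, and agents may observe sunspots. The conditions are those of Blanchard and Kahn, with the solution matrix replaced by a convex set of matrices. When they hold, this can be verified in finitely many steps. I also show that the P-matrix test for uniqueness under perfect foresight remains exact under uncertainty if there is at most one state variable or at most one forward-looking variable, and that it can fail with two of each.

## 1. Introduction

Before a linear rational expectations model is solved or estimated, it is routinely checked against the conditions of Blanchard and Kahn (1980). These guarantee a unique stable solution whatever the shocks and whatever agents know about them. Many models now in use are linear except for a few constraints, such as a lower bound on the interest rate or a borrowing limit. No exact counterpart of the Blanchard–Kahn conditions has been available for stochastic models of this kind with endogenous state variables. This paper provides one.

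The two closest results each cover part of the problem. Ascari and Mavroeidis (2022), who draw attention to the lack of general conditions, apply the determinant test of Gourieroux, Laffont and Monfort (1980) to minimum state variable solutions driven by a given finite Markov chain. Their reduction to a finite system relies on the absence of endogenous states. Holden (2023) allows for endogenous states and shows that perfect foresight paths that leave the constraint by a given date are always unique if and only if a certain matrix is a P-matrix. He also gives existence conditions under rational expectations, but his characterization of uniqueness concerns perfect foresight.

My argument has three steps. First, the difference between two solutions obeys a linear model whose coefficients move randomly between those of the regimes, and every such movement is produced by some shocks. Second, the impact matrix of this linear model depends on the *expected* impact matrix one period ahead. The expected impact matrices therefore form a convex set that is invariant under a Riccati recursion. Third, an unlikely event can change the impact matrix while barely affecting earlier expectations. Stability must then hold for products of matrices drawn from the set in any order, including orders that cannot occur under perfect foresight.

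A second contribution is to determine when uncertainty can be ignored in checking uniqueness. Holden's test is exact under rational expectations if the lag matrix or the lead matrix has rank at most one. For every other pair of ranks there is a model that passes the test at all horizons and has two bounded equilibria when the shocks depend on a single coin toss.

The analysis is related to work on exogenous Markov switching, where the same recursion appears (Cho, 2016), the criteria involve growth rates of matrix products (Barthélemy and Marx, 2019), and the answer depends on the stability concept (Barthélemy, Cho and Marx, 2024). There the law of the regimes is given, whereas here it is an equilibrium outcome. The idea of linearizing with difference quotients and confining the Riccati solution to an interval was used by Ma, Wu, Zhang and Zhang (2015) for scalar forward-backward stochastic differential equations. Ma, Li and Meng (2025) and Chen and Zhang (2026) give sufficient conditions for multivariate difference equations. The proofs also use the method of continuity and the exponential weights of Combes and Thomas (1973).

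The results have two limits. They characterize the models that are well behaved for *all* shocks. A model that fails may still have an equilibrium under restrictions on the support of the shocks, as Ascari and Mavroeidis show. Also, over an infinite horizon my definition of determinacy includes continuity in the shocks. This is automatic in linear models, but not here. It is not needed for bounded solutions of purely forward-looking models, or under Holden's terminal condition.

Section 2 solves a univariate model. Section 3 treats the general case, and Section 4 applies the results to monetary policy. All proofs are in the Appendix.

## 2. A univariate model

Write $x^+=\max(x,0)$ and consider

$$a y_{t-1}+b y_t+cE_ty_{t+1}+d\,y_t^+=u_t,\qquad t\ge0. \tag{1}$$

I set $y_{-1}=0$, since an initial condition can be absorbed into $u_0$.

An *information structure* is any probability space with a filtration $(\mathcal F_t)_{t\ge0}$, and $E_t=E(\cdot\mid\mathcal F_t)$. It may include news and sunspots, and $\mathcal F_0$ need not be trivial. Let $|\cdot|$ be the Euclidean or operator norm and $\|\cdot\|_p$ the corresponding $L^p$ norm. For $p\in[1,\infty]$, let $\mathcal L^p$ be the Banach space of adapted processes with $\|y\|:=\sup_t\|y_t\|_p<\infty$. The case $p=\infty$ gives bounded solutions, and finite $p$ accommodates Gaussian shocks.

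**Definition.** A model is *$p$-determinate* if, on every information structure, it has exactly one solution $y\in\mathcal L^p$ for each $u\in\mathcal L^p$, and the map $u\mapsto y$ is continuous. It is *determinate* if it is $p$-determinate for every $p\in[1,\infty]$.

To see what continuity rules out, take $y_t=-2y_{t-1}^++u_t$. Bounded shocks give a unique bounded solution. If $u_0=1$ and $u_t=3$ thereafter, then $y_t\equiv1$, but any change in $u_0$, however small, eventually moves $y_t$ by at least one.

Let $b_L\le b_H$ be the slopes $b$ and $b+d$ in increasing order. Multiplying (1) by $-1$ if necessary, assume $b_H\ge0$. The difference between two solutions satisfies a linear equation with a random slope $b_t\in[b_L,b_H]$. In that equation, the impact $W_t$ of a unit shock satisfies

$$W_t=\left(b_t-ac\,E_tW_{t+1}\right)^{-1}.$$

Past shocks are carried forward by the factor $-aW_t$, and news is carried back by the factor $-cW_t$. Determinacy holds exactly when this recursion preserves a compact interval on which both factors are less than one in absolute value. This can be worked out explicitly.

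**Proposition 1.** *Let $M=\max(|a|,|c|)$ and $\mu=\min(|a|,|c|)$. Model (1) is determinate if and only if*

$$b_L>M+\mu\quad\text{when }ac\ge0,\qquad\qquad b_L>\frac{M\,b_H}{b_H+\mu}\quad\text{when }ac<0 .$$

If $b_L=b_H$, both inequalities reduce to the Blanchard–Kahn condition $b>|a+c|$. Otherwise the second is stronger than that condition imposed on each regime.

For example, let $a=-1$, $c=1$, $b_L=1/2$ and $b_H=2$. Each regime is determinate on its own. With deterministic slopes, $W_t\in[1/4,2]$ and $W_tW_{t+1}=1-b_tW_t\le7/8$, so shocks die out. Under uncertainty, the economy can remain in the low-slope regime while repeatedly expecting to leave it. This can keep $W_t$ near $\sqrt5-1>1$ for any length of time, and the model is not determinate.

## 3. Multivariate models with occasionally binding constraints

Let $y_t\in\mathbb R^n$, and let $y_{1t}$ collect its first $m$ elements, the shadow variables. The model is

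$$Ay_{t-1}+By_t+CE_ty_{t+1}+D\,y_{1t}^+=u_t,\qquad t\ge0,\quad y_{-1}=0, \tag{2}$$

where the positive part is taken elementwise. Longer leads and lags, and constraints on linear combinations of variables, can be put in this form by adding variables. Constants are included in $u_t$, which is unrestricted.

For $\theta\in\Theta:=[0,1]^m$ and an $n\times n$ matrix $W$, define

$$B(\theta)=B+D\operatorname{diag}(\theta)\,(I_m,\,0),\qquad \Phi_\theta(W)=\big(B(\theta)-CWA\big)^{-1}.$$

The vertices of $\Theta$ are the $2^m$ regimes. For a set of matrices $\mathcal W$, write $\Phi(\mathcal W)=\{\Phi_\theta(W):\theta\in\Theta,\ W\in\mathcal W\}$. This is *defined* if all the inverses exist. I call $\mathcal W$ *invariant* if it is nonempty, compact and convex, and $\Phi(\mathcal W)$ is defined and contained in $\mathcal W$.

### 3.1 Existence and uniqueness

There is a natural candidate for an invariant set. The linear regime $\theta=0$ satisfies the Blanchard–Kahn conditions when there is a matrix $W^0=\Phi_0(W^0)$ such that $W^0A$ and $W^0C$ have spectral radius below one. There is at most one such matrix, because any two satisfy $W-W'=(WC)^k(W-W')(AW')^k$ for all $k$. Set

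$$\mathcal W_0=\{W^0\},\qquad \mathcal W_{j+1}=\operatorname{conv}\Phi(\mathcal W_j). \tag{3}$$

These sets increase with $j$. I say that $\mathcal W^*$ *exists* if $W^0$ exists, every $\mathcal W_j$ is defined, and their union is bounded. Then $\mathcal W^*$ denotes the closure of the union. A limit of matrices with bounded inverses is invertible, so $\mathcal W^*$ is invariant and

$$\mathcal W^*=\operatorname{conv}\Phi(\mathcal W^*). \tag{4}$$

Next, I define the counterparts of the two spectral radii. A *regime process* is an adapted process $\theta_t$ with values in $\Theta$. Given an invariant set $\mathcal W$, an adapted sequence $W_0,\dots,W_{k-1}$ with values in $\mathcal W$ is *admissible* if, for some regime process,

$$W_t=\Phi_{\theta_t}(E_tW_{t+1}) \tag{5}$$

for all $t<k-1$. Let

$$\alpha_k(p)=\sup\|W_{k-1}A\cdots W_1A\,W_0A\|_p,\qquad \gamma_k(q)=\sup\|W_0C\,W_1C\cdots W_{k-1}C\|_q,$$

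where the suprema range over all admissible sequences on all information structures. Both sequences are submultiplicative in $k$, as shown in the Appendix, so the growth rates

$$\rho_A(p)=\lim_k\alpha_k(p)^{1/k},\qquad \rho_C(q)=\lim_k\gamma_k(q)^{1/k}$$

exist. The main result is the following.

**Proposition 2.** *Let $p\in[1,\infty]$ and $1/p+1/q=1$. The following are equivalent.*

*(i) Model (2) is $p$-determinate.*

*(ii) Some invariant set has $\rho_A(p)<1$ and $\rho_C(q)<1$.*

*(iii) The set $\mathcal W^*$ exists and has $\rho_A(p)<1$ and $\rho_C(q)<1$.*

*In that case the solution is Lipschitz in the shocks, with a constant that does not depend on the information structure.*

The growth rates simplify at the exponent $\infty$. The joint spectral radius of a bounded set of matrices $\mathcal S$ is $\operatorname{jsr}(\mathcal S)=\lim_k\sup_{S_i\in\mathcal S}|S_1\cdots S_k|^{1/k}$ (Rota and Strang, 1960).

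**Proposition 3.** *If $\mathcal W^*$ exists, its growth rates satisfy $\rho_A(\infty)=\operatorname{jsr}(\mathcal W^*A)$ and $\rho_C(\infty)=\operatorname{jsr}(\mathcal W^*C)$. Moreover, the following are equivalent.*

*(i) Model (2) is $1$-determinate and $\infty$-determinate.*

*(ii) Model (2) is determinate.*

*(iii) There is an invariant set $\mathcal W$, which can be taken to be $\mathcal W^*$, such that*

$$\operatorname{jsr}(\mathcal WA)<1\quad\text{and}\quad\operatorname{jsr}(\mathcal WC)<1. \tag{6}$$

*If $A=0$, these statements hold if and only if no bounded deterministic shock sequence has two bounded deterministic solutions.*

*Remarks.*

1. If $D=0$, then $\mathcal W^*=\{W^0\}$ and (6) is the Blanchard–Kahn condition.

2. The determinant and the adjugate of $B(\theta)-CWA$ are affine in each $\theta_i$. Hence a nonempty compact convex set is invariant if and only if, at each of its points, the determinants of the $2^m$ regimes are nonzero with the same sign and the $2^m$ inverses lie in the set. For $A=C=0$, an invariant set therefore exists exactly under the condition of Gourieroux, Laffont and Monfort (1980).

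3. If the model is $p$-determinate and $u_t$ is a function of a finite Markov chain $X_t$, the solution has the minimum state variable form $y_t=g(y_{t-1},X_t)$. Indeed, its continuation after any history of the chain solves the model started from $(y_{t-1},X_t)$, and that solution is unique.

### 3.2 Verification

The conditions above refer to all information structures and to limits in $k$. Nevertheless, they have a finite certificate.

**Proposition 4.** *Model (2) is $p$-determinate if and only if there are an invariant polytope with rational vertices and an integer $k$ such that $\alpha_k(p)<1$ and $\gamma_k(q)<1$. These suprema can be computed over event trees with at most $n^2+1$ branches at each node. If the coefficients are rational and $p$ is rational or infinite, there is an algorithm that halts exactly when the model is $p$-determinate.*

I do not claim that this algorithm is efficient, or that a failure of determinacy can always be detected in finite time.

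### 3.3 Perfect foresight

Suppose that $W^0$ exists. The *horizon-$T$ model* is (2) with the term $Dy_{1t}^+$ deleted for $t\ge T$. Under perfect foresight, this is the complementarity problem studied by Holden (2023).

Stacking the first $T$ values of the shadow variables gives $y_1=\bar y_1-\Gamma_Ty_1^+$. Here $\bar y_1$ is their path in the linear regime, which can be any vector, and $\Gamma_T$ collects their responses in that regime to shocks entering through $D$. By Samelson, Thrall and Wesler (1958), this system has exactly one solution for every $\bar y_1$ if and only if $I+\Gamma_T$ is a P-matrix, meaning that all its principal minors are positive. This is Holden's test.

To compare it with the stochastic case, define the analogue of (3) without convex hulls:

$$\mathcal P_0=\{W^0\},\qquad \mathcal P_{j+1}=\Phi(\mathcal P_j).$$

**Proposition 5.** *Suppose that $W^0$ exists, and fix $p$. The horizon-$T$ model has exactly one solution in $\mathcal L^p$, for every $u\in\mathcal L^p$ on every information structure, if and only if $\mathcal W_T$ is defined. Otherwise, some bounded shock process on a finite probability space has two bounded solutions. The same statements hold under perfect foresight with $\mathcal P_T$ in place of $\mathcal W_T$.*

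Thus Holden's test says that $\mathcal P_T$ is defined, and uncertainty enters only through the convex hulls. Whether these matter depends on the ranks of $A$ and $C$, which count the state variables and the forward-looking variables.

**Proposition 6.** *(a) Suppose that $W^0$ exists and $\min(\operatorname{rank}A,\operatorname{rank}C)\le1$. Then $\mathcal W_T$ is defined if and only if $\mathcal P_T$ is, and in that case $\mathcal W_T=\operatorname{conv}\mathcal P_T$. So the P-matrix test is necessary and sufficient for existence and uniqueness, for all shock processes, in the stochastic horizon-$T$ model. Model (2) is determinate if and only if the test is passed for all $T$ and $\mathcal P=\bigcup_T\mathcal P_T$ is bounded with $\operatorname{jsr}(\mathcal PA)<1$ and $\operatorname{jsr}(\mathcal PC)<1$.*

*(b) For any values of $\operatorname{rank}A\ge2$ and $\operatorname{rank}C\ge2$, there is a model with one constraint that passes the P-matrix test for all $T$, but has two bounded solutions for some bounded stochastic shocks. This happens for every $T\ge3$ and over the infinite horizon.*

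## 4. Application

Proposition 6(a) covers the three-equation New Keynesian model whenever its only lagged variable is the shadow rate, the price level, or inflation. For these models, uniqueness established with the P-matrix test carries over, at the same horizon, to arbitrary stochastic shocks and sunspots.

To illustrate the infinite-horizon conditions, I combine a Fisher equation with a rule that targets two-period average inflation:

$$\xi\, i_t^*+(1-\xi)(i_t^*)^+-E_t\pi_{t+1}=u_{1t},\qquad i_t^*-\phi(\pi_t+\pi_{t-1})=u_{2t}. \tag{7}$$

Here $i^*_t$ is the shadow rate and $\phi>0$. As in Mavroeidis (2021), the rate that affects the economy is a weighted average of the shadow rate and the actual rate. The weight $\xi\in(0,1]$ measures how well unconventional policy substitutes for rate cuts at the bound.

**Proposition 7.** *Let $\kappa=\xi\phi$. Model (7) is determinate if and only if*

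$$\kappa^2(1+\phi-\kappa)>\phi(1-\kappa).$$

Imposing the Taylor principle in both regimes only requires $\kappa>1/2$. With a long-run response $2\phi=1.5$, this means $\xi>2/3$, whereas the exact threshold is approximately $0.714$. Between the two values, determinacy fails for $p=1$. As $\phi\to\infty$, the threshold for $\kappa$ tends to $(\sqrt5-1)/2$.

## 5. Conclusion

The Blanchard–Kahn conditions extend to models with occasionally binding constraints once the solution matrix is replaced by an invariant convex set. The resulting criterion is necessary and sufficient, and it has a finite certificate. Uniqueness at a given horizon can be checked under perfect foresight when there is one state variable or one forward-looking variable. In larger models, uncertainty can itself create multiple equilibria.

## Appendix: Proofs

### A.1 Reduction to linear models

Let $N(y)$ be the left-hand side of (2). For a regime process $\theta$, let

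$$(L_\theta z)_t=Az_{t-1}+B(\theta_t)z_t+CE_tz_{t+1},\qquad z_{-1}=0.$$

Both maps send $\mathcal L^p$ into itself.

**Lemma 1.** *Fix an information structure.*

*(a) For all $y,y'$ there is a regime process $\theta$ with $N(y)-N(y')=L_\theta(y-y')$.*

*(b) For all $z$ and $\theta$ there is an adapted $y$ with $|y_t|\le|z_t|$ and $(y_{1t}+z_{1t})^+-y_{1t}^+=\operatorname{diag}(\theta_t)z_{1t}$. In particular, $N(y+z)-N(y)=L_\theta z$.*

*(c) Suppose $\|z\|\le K\|L_\theta z\|$ for all $z$ and $\theta$. If $N$ or some $L_\theta$ is onto, then $N$ and all the $L_\theta$ are onto.*

*Proof.* For (a), take the difference quotients of $x\mapsto x^+$, with $0/0=0$.

For (b), set the $i$th element of $y_t$ to $-(1-\theta_i)z_i^++\theta_i(-z_i)^+$, evaluated at date $t$, for $i\le m$. Set the other elements to zero.

For (c), fix $\theta$ and let $N_s=(1-s)N+sL_\theta$ for $s\in[0,1]$. By (a) and the convexity of $\Theta$, we have $\|y-y'\|\le K\|N_s(y)-N_s(y')\|$. The map $N_s-N_r$ has Lipschitz constant at most $|D||s-r|$. If $N_s$ is onto and $K|D||s-r|<1$, then $y\mapsto N_s^{-1}\big(u+N_s(y)-N_r(y)\big)$ is a contraction, and its fixed point solves $N_r(y)=u$. Finitely many such steps connect $0$ and $1$ in either direction. ∎

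**Lemma 2.** *The model is $p$-determinate if and only if there is a constant $K$ such that every $L_\theta$, on every information structure, is invertible on $\mathcal L^p$ with $\|L_\theta^{-1}\|\le K$. In that case $N^{-1}$ is $K$-Lipschitz.*

*Proof.* Sufficiency and the Lipschitz bound follow from Lemma 1(a) and (c). For necessity, by Lemma 1(c) it is enough to find a common $K$ with $\|z\|\le K\|L_\theta z\|$.

Suppose there is none. Then for each $j$ there is a structure $(\Omega^j,\mathcal F^j_t)$ carrying $\theta^j$ and $z^j$ with $\|z^j\|=1$ and $\|L_{\theta^j}z^j\|\le1/j$. Choose $t_j$ with $\|z^j_{t_j}\|_p\ge1/2$, and multiply $z^j_t$ by $\big(1-(t-t_j)^+/j\big)^+$. This factor changes by at most $1/j$ per period. The new $z^j$ vanishes after date $t_j+j$ and satisfies

$$1/2\le\|z^j\|\le1,\qquad \|L_{\theta^j}z^j\|\le(1+|A|+|C|)/j.$$

Take the product of the spaces $\Omega^j$, together with independent fair signs $\epsilon_j$. Choose dates $T_1\ge1$ and $T_{j+1}\ge T_j+t_j+j+3$. Let $\mathcal F_t$ be generated by $\epsilon_j$ and $\mathcal F^j_{t-T_j}$ for all $j$ with $T_j\le t$. For $T_j\le t<T_{j+1}$, set $\theta_t=\theta^j_{t-T_j}$ and $\hat z^j_t=\epsilon_jz^j_{t-T_j}$. Set $\hat z^j_t=0$ at other dates, and $\theta_t=0$ before $T_1$. The sign ensures that $E_{T_j-1}\hat z^j_{T_j}=0$, so by independence $\|L_\theta\hat z^j\|\to0$.

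The $\hat z^j$ are supported on disjoint sets of dates, so $z=\sum_j\hat z^j\in\mathcal L^p$. Let $y$ be given by Lemma 1(b) for $z$ and $\theta$. At each date, $\hat z^j_t$ equals either $z_t$ or zero. Therefore $N(y+\hat z^j)-N(y)=L_\theta\hat z^j\to0$, while $\|\hat z^j\|\ge1/2$. This contradicts the continuity of $N^{-1}$ at $N(y)$. ∎

**Lemma 3.** *Let $W_t$ be a bounded adapted process that satisfies (5) for all $t\ge0$. Then, for adapted integrable $y$, the equation $L_\theta y=u$ is equivalent to*

$$y_t=h_t-W_tAy_{t-1},\qquad h_t=W_tu_t-W_tC\,E_th_{t+1}. \tag{8}$$

*Proof.* Define $h_t$ by the first equation. Then $E_ty_{t+1}=E_th_{t+1}-(E_tW_{t+1})Ay_t$. By (5),

$$(L_\theta y)_t=Ay_{t-1}+W_t^{-1}y_t+CE_th_{t+1}=W_t^{-1}h_t+CE_th_{t+1}.\qquad∎$$

### A.2 Proof of Proposition 2

An admissible sequence remains admissible if we start it at a later date $s$ and condition on an event in $\mathcal F_s$. Hence $\alpha_k(p)$ and $\gamma_k(q)$ also bound the conditional $L^p$ and $L^q$ norms, given $\mathcal F_s$, of the products formed from $W_s,\dots,W_{s+k-1}$. Splitting a product at date $s$ gives submultiplicativity. In particular, $\rho_A(p)=\inf_k\alpha_k(p)^{1/k}$, and likewise for $\rho_C(q)$. Put $\alpha_0=\gamma_0=1$.

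Clearly (iii) implies (ii).

**(ii) implies (i).** Fix an information structure and a regime process. For each $T$, solve (5) backwards from a fixed element $W^T_T\in\mathcal W$. The solution $W^T_t$ stays in $\mathcal W$, because a closed convex set is preserved by conditional expectations.

For $T'>T$, let $\Delta_t=W^T_t-W^{T'}_t$. The identity $X^{-1}-Y^{-1}=X^{-1}(Y-X)Y^{-1}$ gives $\Delta_t=W_t^TC(E_t\Delta_{t+1})AW^{T'}_t$ for $t<T$. Hence

$$\Delta_t=E_t\big[W^T_tC\cdots W^T_{T-1}C\;\Delta_T\;AW^{T'}_{T-1}\cdots AW^{T'}_t\big].$$

By the conditional Hölder inequality, $|\Delta_t|$ is at most a constant times $\gamma_{T-t}(q)\,\alpha_{T-t-1}(p)$. So $W^T_t$ converges in $L^\infty$ as $T\to\infty$. The limit $W_t$ takes values in $\mathcal W$ and satisfies (5) for all $t$.

Define operators on $\mathcal L^p$ by $(Gy)_t=W_tAy_{t-1}$ and $(Fh)_t=W_tCE_th_{t+1}$. Then

$$(G^ky)_t=W_tA\cdots W_{t-k+1}A\,y_{t-k},\qquad (F^kh)_t=E_t\big[W_tC\cdots W_{t+k-1}C\,h_{t+k}\big],$$

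where the first expression is zero for $t<k$. Conditioning on $\mathcal F_{t-k+1}$ gives $\|G^k\|\le\alpha_k(p)$. The conditional Hölder inequality gives $\|F^k\|\le\gamma_k(q)$. So $I+G$ and $I+F$ are invertible. By Lemma 3, $L_\theta$ is invertible and

$$\|L_\theta^{-1}\|\le\max_{W\in\mathcal W}|W|\ \sum_{k\ge0}\alpha_k(p)\sum_{k\ge0}\gamma_k(q).$$

Lemma 2 now gives (i) and the Lipschitz property.

**(i) implies (iii).** Let $K$ be as in Lemma 2. The constants $K_1$, $K_2$ and $\varepsilon$ below do not depend on the information structure or on $\theta$.

*Step 1: impact matrices.* Fix a structure and $\theta$. Lemma 2 also applies to the linear model started at any date $s$. Let $(Y^s_t)_{t\ge s}$ be its matrix-valued solution when $u_s=I$ and all later shocks are zero. Call $W_s:=Y^s_s$ the *impact matrix*.

If $v$ is bounded and $\mathcal F_s$-measurable, then $Y^sv$ is the solution for $u_s=v$. Take $v=1_Sx$, with $S\in\mathcal F_s$ and $x\in\mathbb R^n$. This gives $\|1_SW_sx\|_p\le K|x|\,\|1_S\|_p$, so $|W_s|\le K$ almost surely.

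From date $s+1$ on, $Y^s$ solves the model started at $s+1$ with initial shock $-AW_s$. By uniqueness, $Y^s_t=-Y^{s+1}_tAW_s$, and therefore

$$Y^s_t=(-1)^{t-s}\,W_tA\cdots W_{s+1}A\,W_s. \tag{9}$$

The date-$s$ equation now reads $\big(B(\theta_s)-C(E_sW_{s+1})A\big)W_s=I$. So the impact matrices satisfy (5), and $|W_s^{-1}|\le K_1$.

*Step 2: decay.* Let $L^\varepsilon_\theta$ be $L_\theta$ with $A$ and $C$ replaced by $e^{\varepsilon}A$ and $e^{-\varepsilon}C$. Then $L_\theta^\varepsilon(e^{\varepsilon t}y_t)=e^{\varepsilon t}(L_\theta y)_t$. Fix $\varepsilon>0$ so small that $\|L_\theta^{\pm\varepsilon}-L_\theta\|\le1/(2K)$. Both operators then have inverses of norm at most $2K$.

Let $u$ consist of a single shock $x$ at date $0$, and put $z=(L_\theta^\varepsilon)^{-1}u$. The process $e^{-\varepsilon t}z_t$ lies in $\mathcal L^p$ and solves $L_\theta y=u$, so it equals $Y^0x$. Thus $\|Y^0_tx\|_p\le2Ke^{-\varepsilon t}|x|$.

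Next, let $u$ consist of a single shock $W_k^{-1}v$ at date $k$, where $v$ is bounded and $\mathcal F_k$-measurable. Define $h$ and $y$ by (8), with $h_t=0$ for $t>k$. By (9), $y_t=Y^k_tW_k^{-1}y_k$ for $t\ge k$, and $y_0,\dots,y_k$ are bounded. Hence $y\in\mathcal L^p$. Applying the bound for $L_\theta^{-\varepsilon}$ to $e^{-\varepsilon t}y_t$ gives

$$\big\|E_0[W_0C\cdots W_{k-1}C\,v]\big\|_p=\|y_0\|_p\le2KK_1e^{-\varepsilon k}\|v\|_p.$$

Apply $L^p$–$L^q$ duality to each row in this inequality, and use (9) in the previous one. It follows that impact matrices always satisfy

$$\|W_{k-1}A\cdots W_0A\|_p\le K_2e^{-\varepsilon k},\qquad\|W_0C\cdots W_{k-1}C\|_q\le K_2e^{-\varepsilon k}. \tag{10}$$

*Step 3: an invariant set.* Let $\mathcal V$ be the set of means $EW_0$ of impact matrices, over all structures and regime processes. Let $\mathcal W$ be its closure. Both sets are bounded by $K$. They are convex, because we can randomize between two structures at date $0$.

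Consider any structure with regimes $\theta_0,\dots,\theta_{k-1}$, and an $\mathcal F_k$-measurable matrix $V$ that takes finitely many values $V_i\in\mathcal V$. I claim that (5), solved backwards from $W_k=V$, is well defined, and that it yields the impact matrices $W_0,\dots,W_{k-1}$ of an enlarged structure.

To see this, choose $(\Omega^i,\mathcal F_t^i,\theta^i)$ with $EW^i_0=V_i$, and take the product of these spaces with the given one. Keep the given filtration before date $k$. At dates $t\ge k$, reveal $\mathcal F_k$ and all the $\mathcal F^i_{t-k}$, and set $\theta_t=\theta^i_{t-k}$ on $\{V=V_i\}$. By independence and uniqueness, the date-$k$ impact matrix is $W^i_0$ on $\{V=V_i\}$. Its expectation at date $k-1$ is $E_{k-1}V$, so the claim follows from Step 1.

With $k=1$ and a one-point base space, the claim shows that $\Phi(\mathcal V)$ is defined and contained in $\mathcal V$. The inverses are bounded by $K$, so this property passes to the closure. Hence $\mathcal W$ is invariant.

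Now let $W_0,\dots,W_k$ be admissible in $\mathcal W$. Approximate $W_k$ uniformly by matrices $V$ as in the claim. The map $\Phi$ is uniformly continuous on $\Theta\times\mathcal W$, so $W_0,\dots,W_{k-1}$ are uniform limits of impact matrices and satisfy (10). The remaining factor is bounded. Therefore $\rho_A(p)\le e^{-\varepsilon}$ and $\rho_C(q)\le e^{-\varepsilon}$ on $\mathcal W$.

*Step 4: the set $\mathcal W^*$.* On a one-point space with $\theta\equiv0$, the impact matrix is constant. By (5) and (10), it has the properties that define $W^0$. So $W^0$ exists and lies in $\mathcal W$. By induction, each $\mathcal W_j$ is defined and contained in $\mathcal W$. Hence $\mathcal W^*$ exists, and its growth rates are at most those of $\mathcal W$. ∎

### A.3 Proof of Proposition 3

On any invariant set, $\rho_A(p)\le\operatorname{jsr}(\mathcal WA)$ and $\rho_C(q)\le\operatorname{jsr}(\mathcal WC)$ for all exponents. I show that equality holds on $\mathcal W^*$ at the exponent $\infty$.

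By (4) and induction, every point of $\mathcal W^*$ is the mean of the first term of an admissible sequence of any prescribed length. Take $V_t=\Phi_{\theta_t}(X_t)$ for $0\le t<k$, with arbitrary $\theta_t\in\Theta$ and $X_t\in\mathcal W^*$.

Build an event tree with one distinguished path, on which the date-$t$ regime is $\theta_t$. At each date $t<k-1$, the economy stays on this path with probability $\delta$. Otherwise it enters an admissible sequence whose first term has mean $X_t$. At the end of the path, put $W_{k-1}=V_{k-1}$. Along the path,

$$W_t=\Phi_{\theta_t}\big((1-\delta)X_t+\delta W_{t+1}\big)\to V_t\qquad\text{as }\delta\downarrow0.$$

The path has positive probability for each $\delta>0$. Hence $\alpha_k(\infty)\ge|V_{k-1}A\cdots V_0A|$ and $\gamma_k(\infty)\ge|V_0C\cdots V_{k-1}C|$. These norms are convex in each $V_t$, so by (4) the inequalities extend to all $V_t\in\mathcal W^*$. This proves the first assertion.

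By Proposition 2, (i) gives $\rho_A(\infty)<1$ and $\rho_C(\infty)<1$ on $\mathcal W^*$, which is (iii). The same proposition shows that (iii) implies (ii), and (ii) contains (i).

Finally, let $A=0$. Then (iii) says that all $B(\theta)$ are invertible and $\operatorname{jsr}\{B(\theta)^{-1}C:\theta\in\Theta\}<1$. Suppose this fails. By Lemma 1(b), it suffices to find a nonzero bounded deterministic $z$ with $L_\theta z=0$ for a deterministic $\theta$.

If some $B(\theta)$ is singular, take $z_0$ in its kernel and $z_t=0$ afterwards. Otherwise the joint spectral radius is at least one. Then for each $k$ there is a sequence with $z^k_t=-B(\theta_t^k)^{-1}Cz^k_{t+1}$ for $t<k$ and $|z_0^k|\ge|z_k^k|=1$. Let $M_k=\max_t|z^k_t|$ be attained at $t_k$.

If $M_k$ is bounded along a subsequence, take a pointwise limit of $(\theta^k_t,z^k_t)$ along a further subsequence. If $M_k\to\infty$, then $k-t_k\to\infty$, because growth per period is bounded. In that case take a subsequential limit of $(\theta^k_{t_k+t},\,z^k_{t_k+t}/M_k)$. Either limit has the required properties. ∎

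### A.4 Proof of Proposition 4

Sufficiency follows from Proposition 2 and submultiplicativity.

For necessity, let $K$ be as in Lemma 2. Enlarge the regime parameter to $(\theta,\Delta)$ with $|\Delta|\le1/(2K)$, and replace $B(\theta)$ by $B(\theta)+\Delta$. The resulting linear operators have inverses of norm at most $2K$. Steps 1–3 of Section A.2 used only such a bound and the compactness of the parameter set. They therefore give a set $\mathcal W'$ that is invariant for the enlarged family and has both growth rates below one.

For the original family, $\Phi(\mathcal W')$ is a compact set of invertible matrices. So there is $\eta>0$ such that $|(X+Z)^{-1}-X^{-1}|\le1/(2K)$ whenever $X\in\Phi(\mathcal W')$ and $|Z|\le\eta$. Invariance for the enlarged family then gives $X+Z\in\mathcal W'$. Thus $\Phi(\mathcal W')$ lies in the interior of $\mathcal W'$.

Cover $\Phi(\mathcal W')$ by finitely many rational cubes contained in $\mathcal W'$, and let $\mathcal Q$ be their convex hull. Then $\Phi(\mathcal Q)\subset\Phi(\mathcal W')\subset\mathcal Q\subset\mathcal W'$. So $\mathcal Q$ is invariant and has $\alpha_k(p)<1$ and $\gamma_k(q)<1$ for large $k$.

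To reduce the suprema to finite trees, take an admissible sequence. Choose increasing finite $\sigma$-fields $\mathcal G_t\subset\mathcal F_t$ on whose atoms $\theta_t$, $W_t$ and $E_tW_{t+1}$ vary by at most $\delta$. Replace $\theta_t$ by $E(\theta_t\mid\mathcal G_t)$ and $W_{k-1}$ by $E(W_{k-1}\mid\mathcal G_{k-1})$, and solve (5) backwards with the filtration $\mathcal G_t$. The solution $\tilde W_t$ satisfies

$$|E(\tilde W_{t+1}\mid\mathcal G_t)-E_tW_{t+1}|\le\|\tilde W_{t+1}-W_{t+1}\|_\infty+\delta.$$

By backward induction and uniform continuity, $\tilde W_t\to W_t$ uniformly as $\delta\to0$. So finite trees suffice, and we may keep only the best initial node.

At any node, the branch probabilities can be changed without altering any $W_t$, provided they sum to one and preserve $E_tW_{t+1}$. These are $n^2+1$ linear equations, so each vertex of the feasible polytope has at most $n^2+1$ positive entries. For a finite exponent, the relevant moment is affine in these probabilities, and we choose a vertex that maximizes it. For the exponent $\infty$, we choose a vertex that retains a maximizing path. Doing this at every node gives the bound on the branching.

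With rational data and rational or infinite $p$, invariance of a given rational polytope and the two inequalities for a given $k$ are now first-order statements about the real field. These are decidable (Tarski, 1951). The algorithm enumerates all rational polytopes and all $k$. ∎

### A.5 Proof of Proposition 5

Lemma 1 holds for the horizon-$T$ model, with the same proof, if regime processes are required to vanish for $t\ge T$.

Suppose $\mathcal W_T$ is defined. Given such a regime process, set $W_t=W^0$ for $t\ge T$ and solve (5) backwards. Then $W_t\in\mathcal W_{T-t}$ for $t<T$. Each product in the formulas for $G^k$ and $F^k$ consists of at most $T$ uniformly bounded factors and a power of $W^0A$ or $W^0C$. Hence $\|G^k\|$ and $\|F^k\|$ decay geometrically, uniformly in $\theta$. By Lemma 3 the $L_\theta$ are uniformly invertible, and Lemma 1 gives existence and uniqueness.

Suppose instead that $\mathcal W_T$ is not defined. Then for some $j<T$, the set $\mathcal W_j$ is defined and $B(\bar\theta)-C\bar WA$ is singular for some $\bar\theta\in\Theta$ and $\bar W\in\mathcal W_j$.

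By (3) and induction on $j$, there is a solution $(W_t)_{t\ge1}$ of (5) on a finite probability space with $EW_1=\bar W$, and with $\theta_t=0$ and $W_t=W^0$ for $t>j$. Let $\mathcal F_0$ be trivial and $\theta_0=\bar\theta$. Take $z_0\ne0$ in the kernel of the singular matrix, and put $z_t=-W_tAz_{t-1}$ for $t\ge1$. Then $z$ is bounded and $L_\theta z=0$. By Lemma 1(b), there is a bounded $y$ such that $y$ and $y+z$ solve the model for the same bounded shocks.

Under perfect foresight, both arguments apply on a one-point space, with $\mathcal P_j$ in place of $\mathcal W_j$. ∎

### A.6 Proof of Proposition 6

**(a)** If $\mathcal W_T$ is defined, so is $\mathcal P_T$, because $\mathcal P_j\subset\mathcal W_j$. Conversely, suppose that $\mathcal P_T$ is defined and that $\mathcal W_j=\operatorname{conv}\mathcal P_j$ for some $j<T$.

Fix $\theta$ and write $S(W)=B(\theta)-CWA$. By the rank assumption, $CWA$ is the outer product of a fixed vector and a vector that is linear in $W$. Hence every minor of $S(W)$ is affine in $W$.

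The set $\mathcal P_j$ is connected, being a continuous image of $\Theta^j$. So $\det S$ has one strict sign on it. For a convex combination $W=\sum_i\lambda_iV_i$ of points of $\mathcal P_j$, it follows that $\det S(W)=\sum_i\lambda_i\det S(V_i)\ne0$ and

$$\Phi_\theta(W)=\sum_i\frac{\lambda_i\det S(V_i)}{\det S(W)}\,\Phi_\theta(V_i)\in\operatorname{conv}\mathcal P_{j+1}.$$

Thus $\mathcal W_{j+1}$ is defined and equals $\operatorname{conv}\mathcal P_{j+1}$. Induction and Proposition 5 give the finite-horizon statements.

It also follows that $\mathcal W^*$ exists exactly when all $\mathcal P_T$ are defined and $\mathcal P$ is bounded. It is then the closed convex hull of $\mathcal P$. Taking a closed convex hull does not change a joint spectral radius, so Proposition 3 gives the last statement.

**(b)** Let $y_t=(x_t,w_t,f_t,s_t)'$ and consider

$$x_t=16f_t+s_{t-1}+e_t,\qquad w_t=x_t^+,\qquad f_t=E_tw_{t+1},\qquad s_t=\tfrac12f_{t-1}-16E_tf_{t+1}.$$

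Both $A$ and $C$ have rank two. Moreover, $CB^{-1}A=0$, and $B^{-1}A$ and $B^{-1}C$ are nilpotent, so $W^0=B^{-1}$. Eliminating $s_t$ gives

$$x_0=16f_0+e_0,\qquad x_t=16(f_t-E_{t-1}f_t)+\tfrac12f_{t-2}+e_t\quad(t\ge1).$$

Under perfect foresight, with arbitrary bounded shocks in all four equations, this becomes

$$x_1=\tilde e_1,\qquad x_0=16x_1^++\tilde e_0,\qquad x_t=\tfrac12x_{t-1}^++\tilde e_t\quad(t\ge2),$$

where $\tilde e$ is a bounded sequence determined by the shocks. The system is recursive and has exactly one bounded solution. This remains true when the terms $x_t^+$ with $t\ge T$ are deleted, so the P-matrix test is passed for all $T$.

Now let a fair coin be tossed at date 1. Set $e_1=-1$ and $e_2=0$ after heads, and $e_t=-9$ at all other nodes. For $\lambda\in\{0,1\}$, let $w_1=\lambda$ and $w_2=\lambda/4$ after heads, and $w_t=0$ elsewhere. Then $f_0=\lambda/2$, $f_1=\lambda/4$ after heads, and $f_t=0$ elsewhere. The implied values of $x_t$ are:

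| | $t=0$ | $t=1$ | $t=2$ | $t=3$ | $t\ge4$ |
|---|---|---|---|---|---|
| Heads | $8\lambda-9$ | $2\lambda-1$ | $\lambda/4$ | $\lambda/8-9$ | $-9$ |
| Tails | $8\lambda-9$ | $-2\lambda-9$ | $\lambda/4-9$ | $-9$ | $-9$ |

For both values of $\lambda$, we have $w_t=x_t^+$ at every node and $w_t=0$ for $t\ge3$. These are two bounded solutions, for every $T\ge3$ and over the infinite horizon.

Higher ranks are obtained by appending unrelated equations $v_t=v_{t-1}/2$ or $v_t=E_tv_{t+1}/2$. ∎

### A.7 Proof of Proposition 1

I use Proposition 3 with $\Phi_b(W)=1/(b-acW)$ for $b\in[b_L,b_H]$. Condition (6) says that $M|W|<1$ on the invariant interval.

If the model is determinate, each $\Phi_b$ has a fixed point $W$ in that interval, so

$$b=\frac{1+acW^2}{W},\qquad |ac|W^2\le M^2W^2<1. \tag{11}$$

Hence no $b\in[b_L,b_H]$ is zero. Since $b_H\ge0$, we get $b_L>0$, and all these fixed points are positive. Each inequality in the proposition also implies $b_L>0$, so I assume this from now on.

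Let $ac\ge0$. If the model is determinate, (11) at $b=b_L$ gives $b_L-M-\mu=(1-MW)(1-\mu W)/W>0$. Conversely, suppose $b_L>M+\mu$. If $M=0$, the interval $[0,1/b_L]$ is invariant. Otherwise, any $\bar W$ slightly below $1/M$ satisfies $b_L-ac\bar W\ge1/\bar W$, so $[0,\bar W]$ is invariant. In both cases (6) holds.

Let $ac<0$. On $[0,\infty)$, $\Phi_b(W)$ is positive and decreasing in both arguments. The map $\Psi=\Phi_{b_L}\circ\Phi_{b_H}$ is increasing, concave, bounded, and positive at zero. So it has a unique positive fixed point $W_+$, and $W_+<x$ if and only if $\Psi(x)<x$.

The interval $[\Phi_{b_H}(W_+),W_+]$ is invariant. If the model is determinate, then $W^0>0$, and (4) shows that this interval is $\mathcal W^*$. Thus determinacy is equivalent to $W_+<1/M$. This means $b_L+M\mu/(b_H+\mu)>M$, which rearranges to the stated inequality. ∎

### A.8 Proof of Proposition 7

Let $y_t=(i_t^*,\pi_t)'$ and $\tau=\xi+(1-\xi)\theta\in[\xi,1]$. With unit vectors $e_1$ and $e_2$, we have $A=-\phi e_2e_2'$ and $C=-e_1e_2'$. Writing $g=-\phi W_{22}$,

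$$\Phi_\theta(W)=\begin{pmatrix}\tau&g\\1&-\phi\end{pmatrix}^{-1}=\frac1{\tau\phi+g}\begin{pmatrix}\phi&g\\1&-\tau\end{pmatrix}. \tag{12}$$

So $g$ is mapped to $\tau\phi/(\tau\phi+g)$. For $g>0$, this is increasing in $\tau$ and decreasing in $g$. Because $A$ and $C$ have rank one,

$$\operatorname{jsr}(\mathcal WA)=\max_{\mathcal W}|g|,\qquad\operatorname{jsr}(\mathcal WC)=\max_{\mathcal W}|W_{21}|.$$

The map $\Psi(g)=\kappa/\big(\kappa+\phi/(\phi+g)\big)$ on $[0,\infty)$ is increasing, concave, bounded, and positive at zero. Let $g_-$ be its unique positive fixed point, and let $g_+=\phi/(\phi+g_-)<1$. The convex hull of the matrices (12) with $\tau\in[\xi,1]$ and $g\in[g_-,g_+]$ is invariant. Its two joint spectral radii are $g_+$ and $1/(\kappa+g_-)$. So $\kappa+g_->1$ is sufficient for determinacy.

Conversely, suppose the model is determinate. The value of $g$ at $W^0$ solves $g^2+\kappa g-\kappa=0$ and satisfies $|g|<1<|\kappa+g|$. It is therefore the root of smaller modulus, which is the positive one. By (4), the range of $g$ on $\mathcal W^*$ is then $[g_-,g_+]$, and $\max_{\mathcal W^*}|W_{21}|=1/(\kappa+g_-)$. So $\kappa+g_->1$ is also necessary.

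If $\kappa\ge1$, both this condition and the stated inequality hold. If $\kappa<1$, the condition is equivalent to $\Psi(1-\kappa)>1-\kappa$, which rearranges to $\kappa^2(1+\phi-\kappa)>\phi(1-\kappa)$. ∎
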